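\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Al}{Allow}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}

\title{Comparisons and Enumerations of Patterns of Signed Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A signed shift is a map of the unit interval with $k$ full branches, each of
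slope $k$ or $-k$. Archer conjectured that, for each $k$ and each length $n$,
the map with only negative slopes realizes the most permutations, followed by
the map with only positive slopes. This was known for $k=2$. We prove it for
all $k$ and $n$. We also give an exact formula for the number of permutations
realized by the tent map, for which only bounds were known, and a two-term
asymptotic formula for every signed shift.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of a piecewise monotone map can be ordered in only a limited number
of ways, and this number measures the complexity of the map. Let $f$ be a map
from a linearly ordered set to itself. A point $x$ \emph{induces} a permutation
$\pi\in\S_n$ if $x,f(x),\dots,f^{n-1}(x)$ are distinct and ordered like
$\pi_1,\dots,\pi_n$. The permutations that arise are the \emph{allowed
patterns} of $f$, and they form a set $\Al_n(f)$. Bandt, Keller and
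Pompe~\cite{BKP} showed that, for piecewise monotone interval maps, the growth
rate of $\card{\Al_n(f)}$ gives the topological entropy.

Finer results are available for the signed shifts $\Sigma_\sigma$, where
$\sigma\in\{+,-\}^k$ lists the signs of the slopes. The patterns of the
positive shift $\Sigma_k$, for which $\sigma=+^k$, were counted by
Elizalde~\cite{Eli}. Following work of Amig\'o~\cite{Amigo} and
Archer~\cite{Archer}, Elizalde and Moore~\cite{EM} characterized the patterns
of every signed shift and counted those of the negative shift $\Sigma_{-k}$,
for which $\sigma=-^k$. When $\sigma$ is \emph{mixed}, meaning that both signs
occur, they obtained only bounds. These leave a gap of order $2^n$ for the tent
map $\Sigma_{+-}$, and a factor of order $n^{k-1}$ in general. Archer
conjectured that
\begin{equation}\label{eq:conj}
\card{\Al_n(\Sigma_\sigma)}\le\card{\Al_n(\Sigma_k)}\le\card{\Al_n(\Sigma_{-k})}
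\end{equation}
for every mixed $\sigma\in\{+,-\}^k$. The case $k=2$ is settled in~\cite{EM},
where the remaining cases are stated as Conjecture~7.4. We know of no later
progress on these questions.

In this paper we prove~\eqref{eq:conj} for all $n$, $k$ and $\sigma$; see
Theorem~\ref{thm:main}. Section~\ref{sec:signed} collects the results that we
use from~\cite{EM}. In Section~\ref{sec:descent} we bound the number of
forbidden patterns by a quantity involving only descents of ordinary
permutations. Section~\ref{sec:compare} shows that this quantity increases with
the set of sign changes of $\sigma$, and estimates the effect of a single
change. Section~\ref{sec:posneg} treats the two constant signatures and
completes the proof. In Section~\ref{sec:tent} we count the patterns of the
tent map exactly. Finally, in Section~\ref{sec:asym} we determine
$\card{\Al_n(\Sigma_\sigma)}$ up to an error $o(k^n)$ for every $\sigma$. To
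leading order it is $nk^{n-1}$, halved once for each sign change.

\section{Signed Shifts}\label{sec:signed}

Fix $\sigma=\sigma_0\dots\sigma_{k-1}\in\{+,-\}^k$ with $k\ge2$. For a finite
word $d$ on $\{0,\dots,k-1\}$, let $\|d\|$ be the number of its letters $b$
with $\sigma_b=-$. Two infinite words whose longest common prefix is $d$ are
compared by their next letters, in the usual order if $\|d\|$ is even and in
the opposite order if $\|d\|$ is odd. The map $\Sigma_\sigma$ acts on this
ordered set by deleting the first letter. It has the same patterns as the
corresponding interval map~\cite[Lem.~2.3]{EM}.

A finite word is \emph{primitive} if it is not a proper power. There are
$\psi_k(i)=\sum_{d\mid i}\mu(d)k^{i/d}$ primitive words of length $i$, and we
set $a(n,k)=\sum_{i=1}^{n-1}k^{n-1-i}\psi_k(i)$. We write $z_{[i,j]}$ for
$z_i\dots z_j$, and $[P]$ for the indicator of a statement $P$. Throughout,
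$$n\ge3,\qquad m=n-1,\qquad M=n-2.$$

For $\pi\in\S_n$, let $\tilde\pi$ list the entries $\pi_{i+1}$, for
$1\le i\le m$, in increasing order of $\pi_i$. This is the marked cycle
$\hat\pi^\star$ of~\cite{Eli,EM} with its star deleted. The next definition
restates \cite[Defs.~3.1, 3.5]{EM} in these terms.

\begin{definition}\label{def:seg}
A \emph{$\sigma$-decomposition} cuts $\tilde\pi$ into consecutive, possibly
empty, blocks $0,\dots,k-1$, where block $b$ is increasing if $\sigma_b=+$ and
decreasing otherwise. We record it as the pair $(\pi,\zeta)$, where
$\zeta=z_1\dots z_m$ and $z_i$ is the block containing $\pi_{i+1}$. It is a
\emph{segmentation} if it satisfies the following \emph{boundary conditions}:
\begin{itemize}
\item if $\sigma_0=+$ and $\pi$ ends in $21$, block $0$ is empty;
\item if $\sigma_{k-1}=+$ and $\pi$ ends in $(n-1)n$, block $k-1$ is empty;
\item if $\sigma_0=\sigma_{k-1}=-$ and $\pi$ ends in $(n-1)1n$ or $2n1$, one of
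these two blocks is empty.
\end{itemize}
A segmentation is \emph{invalid} if $\zeta=uqq$, where $c=|q|$ satisfies
$\{\pi_{n-c},\pi_{n-2c}\}=\{\pi_n-1,\pi_n+1\}$. Otherwise it is \emph{valid}.
\end{definition}

Thus $(\pi,\zeta)$ is a decomposition exactly when, for all $i,j<n$ with
$\pi_i<\pi_j$,
\begin{equation}\label{eq:compat}
z_i<z_j,\quad\text{or}\quad z_i=z_j\text{ and }\pi_{j+1}-\pi_{i+1}
\text{ has sign }\sigma_{z_i}.
\end{equation}

\begin{thm}[{\cite[Thms.~3.6, 4.4, 4.7, Lems.~3.11, 4.1]{EM}}]\label{thm:EM}\
\begin{enumerate}[(a)]
\item Some word beginning with $\zeta$ induces $\pi$ if and only if
$(\pi,\zeta)$ is a valid segmentation.
\item In an invalid segmentation, $q$ is primitive and $\|q\|$ is odd.
\item The number of valid segmentations of permutations in $\S_n$ is
$$I_n(\sigma)=a(n,k)+(1-\delta_\sigma)k^{n-1},$$
where $\delta_\sigma$ is $2/k$, $1/k$ or $2/k^2$ according as none, one or both
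of $\sigma_0,\sigma_{k-1}$ are negative.
\item For a nonempty finite word $d$ and an infinite word $V$, the words $dV$
and $d^\infty$ compare with $V$ in the same way.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Eli}, \cite[Cor.~5.5, Lem.~6.7, Thms.~6.8, 6.9]{EM}}]\label{thm:known}
For $j\ge1$, let
\begin{align*}
p^+(j)&=a(n,j)+(j-2)j^{n-2},\\
p^-(j)&=p^+(j)+2j^{n-2}-2\sum_{i=1}^{j}i^{n-3}
-2\sum_{\substack{3\le c\le m/2\\ c\text{ odd}}}\ \sum_{i=1}^{j-1}
\binom{c+j-i-2}{j-i}i^{m-2c}\psi_i(c).
\end{align*}
Then $\card{\Al_n(\Sigma_{\pm k})}=[t^k]\,(1-t)^m\sum_{j\ge1}p^\pm(j)t^j$. Both
maps realize all of $\S_n$ when $n\le k+1$, and $\Sigma_k$ forbids exactly six
patterns of length $k+2$.
\end{thm}

We will use one consequence of Theorem~\ref{thm:EM}(d). Comparing
$z_{[i,m]}V$ with $z_{[j,m]}V$, for $i<j$, is either settled by $\zeta$ or
reduces to comparing $z_{[i+n-j,m]}V$ with $V$. Hence
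\begin{equation}\label{eq:tail}
\text{the pattern of $\zeta V$ depends only on how $V$ compares with the words
$(z_{[i,m]})^\infty$.}
\end{equation}
It is undefined when $V$ is one of these words. In particular, each $\zeta$
occurs in at most $n$ valid segmentations.

\section{Descent Words of Marked Cycles}\label{sec:descent}

The \emph{descent word} $D(w)$ of a sequence $w$ of distinct numbers has $i$th
letter $+$ if $w_i<w_{i+1}$ and $-$ otherwise. We write $D\succeq\tau$ if $D$
contains $\tau$ as a not necessarily consecutive subsequence. Let $\bar\sigma$
be $\sigma$ with every sign changed.

\begin{lem}\label{lem:greedy}
The sequence $\tilde\pi$ has no $\sigma$-decomposition if and only if
$D(\tilde\pi)\succeq\bar\sigma$.
\end{lem}

\begin{proof}
If $\bar\sigma$ occurs in positions $i_0<\dots<i_{k-1}$, then by induction on
$b$ the entry in position $i_b+1$ lies beyond block $b$. This is impossible for
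$b=k-1$. Conversely, make each block in turn as long as possible. If entries
remain after $k$ blocks, the letters at the $k$ cuts spell $\bar\sigma$.
\end{proof}

We therefore need the distribution of $D(\tilde\pi)$. Its analogue for unmarked
cycles was found by Elizalde and Troyka~\cite{ET}. Like them, we rely on the
bijection of Gessel and Reutenauer~\cite{GR}, but we need the answer in a
different form.

Call $x\in\{1,\dots,m-1\}$ a \emph{rung} of $w\in\S_m$ if the sets
$w^i(\{x,x+1\})$, $i\ge0$, are pairs of consecutive integers, any two of which
are equal or disjoint. The smaller elements of these pairs form the
\emph{ladder} of $x$. Let $\sgn(w,x)$ be $1$ or $-1$ according as the ladder
contains an even or odd number of descents of $w$. If $y$ is in the ladder,
then exchanging $w_y$ and $w_{y+1}$ preserves the ladder, changes only the
$y$th letter of $D(w)$, and changes $\sgn(w,x)$.

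\begin{thm}\label{thm:ladder}
For every $D\in\{+,-\}^M$,
$$\card{\{\pi\in\S_n:D(\tilde\pi)=D\}}
=\sum_{\substack{w\in\S_m\\D(w)=D}}\Big(n-\sum_{x\text{ rung of }w}\sgn(w,x)\Big).$$
\end{thm}

\begin{proof}
By inclusion--exclusion, it is enough to compare the sums of the two sides over
all $D$ whose minus signs lie in a given set $S$ of positions. Cut
$\{1,\dots,m\}$ after each element of $S$, number the pieces $1,\dots,r$, and
let $\ell(x)$ be the piece containing $x$. A word or a multiset of necklaces is
\emph{balanced} if it has the same letters, with multiplicity, as
$\ell(1)\dots\ell(m)$. Let $B$ be the number of balanced words. Let $T$ be the
number of triples $(u,q,s)$ with $q$ primitive, $s\ge2$ and $uq^s$ balanced. We
show that both sums equal $nB-T$.

The left sum counts the $+^{r+2}$-decompositions $(\pi,\zeta)$ with $\zeta$
balanced. Their first and last blocks are empty, so they are segmentations, and
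they are valid by Theorem~\ref{thm:EM}(b). Fix $\zeta$. The distinct words
$(z_{[i,m]})^\infty$ correspond to the primitive suffixes of $\zeta$. They cut
the set of infinite words into open intervals, which are nonempty because the
letters $0$ and $r+1$ do not occur in $\zeta$. By~\eqref{eq:tail} each interval
yields one pattern, and by Theorem~\ref{thm:EM}(d) these patterns have
different last entries. So $\zeta$ contributes $n$ minus its number of
non-primitive suffixes, and the total is $nB-T$.

On the right, $B$ permutations $w$ have $\Des(w)\subseteq S$. If the ladder of
$x$ meets $S$, exchange $w_y$ and $w_{y+1}$ for the smallest $y$ in the
intersection. This is a sign-reversing involution. In each remaining pair
$(w,x)$ the ladder consists of ascents, so the sign is $1$, and $x$ and $x+1$
have the same \emph{itinerary} $\ell(x)\ell(w(x))\ell(w^2(x))\dots$.
Conversely, itineraries increase weakly with $x$. The points with a given
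itinerary thus form an interval, which $w$ maps increasingly onto another such
interval. Hence if $x$ and $x+1$ have the same itinerary, then $x$ is a rung
whose ladder avoids $S$.

By~\cite{GR}, reading $\ell$ around the cycles of $w$ is a bijection onto the
balanced multisets of primitive necklaces. In particular, multisets with given
letters are equinumerous with words with those letters. For $q$ primitive, the
number of points with itinerary $q^\infty$ is the multiplicity of the necklace
of $q$. So the remaining rungs of $w$ are equinumerous with the pairs $(q,s)$
for which $s\ge2$ and this multiplicity is at least $s$. Deleting $s$ copies of
the necklace leaves an arbitrary multiset on the other letters. Summing over
$w$ therefore gives $T$.
\end{proof}

Let $f_m(\tau)$ be the number of $w\in\S_m$ with $D(w)\succeq\tau$. For
$u\in\S_M$ and $1\le x\le M$, write $D(u)=D'D''$ with $|D'|=x-1$. Call $(u,x)$
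\emph{pivotal} if exactly one of $D'{+}D''$ and $D'{-}D''$ contains $\tau$. Let
$\piv_m(\tau)$ be the number of pivotal pairs, and set
$$F_n(\tau)=nf_m(\tau)-\piv_m(\tau).$$

\begin{cor}\label{cor:forbidden}
We have $n!-\card{\Al_n(\Sigma_\sigma)}\ge F_n(\bar\sigma)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:EM}(a) and Lemma~\ref{lem:greedy}, every $\pi$ with
$D(\tilde\pi)\succeq\bar\sigma$ is forbidden. Count these using
Theorem~\ref{thm:ladder}, and match $(w,x)$ with $(w',x)$, where $w'$ is
obtained by exchanging $w_x$ and $w_{x+1}$. The two signs cancel unless exactly
one of $D(w)$, $D(w')$ contains $\bar\sigma$. In that case, merging the two
exchanged entries gives a pivotal pair $(u,x)$, and this pair determines
$\{w,w'\}$.
\end{proof}

\section{Comparison of Signed Shifts}\label{sec:compare}

Our main result is the following.

\begin{thm}\label{thm:main}
For all $n\ge3$, $k\ge2$ and mixed $\sigma\in\{+,-\}^k$,
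$$\card{\Al_n(\Sigma_\sigma)}\le\card{\Al_n(\Sigma_k)}\le\card{\Al_n(\Sigma_{-k})}.$$
Both inequalities are strict when $n\ge k+2$.
\end{thm}

In this section we bound $F_n(\bar\sigma)$ from below. Lemma~\ref{lem:mono}
reduces the problem to one sign change, and Lemma~\ref{lem:one} handles that
case. For $\tau=\tau_1\dots\tau_k$, let $J(\tau)=\{l:\tau_l\ne\tau_{l+1}\}$.
The reduction uses the $\bc\bd$-index of the symmetric group, in the spirit of
Stanley's proof~\cite{Stanley} that alternating descent sets are the most
frequent. For recursions by derivations such as the one below, see~\cite{ER}.

\begin{lem}\label{lem:mono}
If $\tau,\tau'\in\{+,-\}^k$ and $J(\tau')\subseteq J(\tau)$, then
$F_n(\tau')\le F_n(\tau)$.
\end{lem}

\begin{proof}
Write $+$ and $-$ as noncommuting variables $\ba$ and $\bb$, and put
$$\bc=\ba+\bb,\qquad\bd=\ba\bb+\bb\ba,\qquad\bh=\ba\bb\ba+\bb\ba\bb,\qquad
\Phi_m=\sum_{w\in\S_m}D(w).$$
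For a polynomial $\Psi$, let $\langle\Psi\rangle_\tau$ be the sum of the
coefficients of the words containing $\tau$.

We first show that $\langle\Psi\rangle_{\tau'}\le\langle\Psi\rangle_\tau$ when
$\Psi$ is a monomial in $\bc,\bd,\bh$. Each factor is the sum of the two
alternating words of some length $r$. Match $\tau$ greedily from the left, and
suppose that $i<k$ letters have been matched before this factor. Give the word
that begins with $\tau_{i+1}$ the label $\epsilon=1$, and the other word the
label $\epsilon=2$. (If $i=k$, label them arbitrarily.) After the factor, the
number of matched letters is the largest $i'\in(i,k]$ with
$$\epsilon+\sum_{i<l<i'}\big(2-[l\in J(\tau)]\big)\le r,$$
or $i$ if there is none. For fixed $\epsilon$, this number increases weakly
with $i$ and with $J(\tau)$. The terms of $\Psi$ correspond bijectively to
sequences of labels, so the claim follows.

Let $\iota$ be the linear map sending a word to the sum of all ways to insert
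$\bc$ into it, including at its ends. If $D'D''$ avoids $\tau$, greedy matching
shows that at most one of $D'{\pm}D''$ contains $\tau$. Hence
$\piv_m(\tau)=\langle\iota\Phi_M-2M\Phi_M\rangle_\tau$, and
\begin{equation}\label{eq:Fcd}
F_n(\tau)=\langle n\Phi_m-\iota\Phi_M+2M\Phi_M\rangle_\tau .
\end{equation}
It remains to write this polynomial as a nonnegative combination of monomials
in $\bc,\bd,\bh$.

Building $\S_m$ from $\S_M$ once by inserting a maximum, and once by inserting
a minimum, gives $2\Phi_m=\bc\Phi_M+\Phi_M\bc+\partial\Phi_M$. Here $\partial$
is the derivation with $\partial\ba=\partial\bb=\bd$, so that
$\partial\bc=2\bd$ and $\partial\bd=\bc\bd+\bd\bc$. By induction, $\Phi_M$ is a
nonnegative combination of monomials
$v=\bc^{i_0}\bd\,\bc^{i_1}\cdots\bd\,\bc^{i_s}$ of degree $M-1$. Let $v_l$ be
$v$ with $i_l$ increased by one, and let $\nu_l$ be the number of factors $\bd$
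adjacent to $\bc^{i_l}$. Since
$\ba\bc\bb+\bb\bc\ba=\bc\bd+\bd\bc-2\bh$, the contributions of $v$ to $\Phi_m$
and to $\iota\Phi_M$ are, respectively,
$$\sum_lv_l+\sum v[\bc\to\bd]\qquad\text{and}\qquad
\sum_l(i_l+1+\nu_l)v_l-2\sum v[\bd\to\bh].$$
The unindexed sums run over all ways to replace one factor. As
$i_l+1+\nu_l\le M<n$, the polynomial $n\Phi_m-\iota\Phi_M$ has the required
form.
\end{proof}

The case of one sign change rests on an inequality for order statistics.

\begin{lem}\label{lem:order}
Let $j,j'\ge1$ and $j+j'=M\ge4$. Let $X$ be an order statistic of $j$
independent uniform points of $[0,1]$, let $Y$ be an order statistic of $j'$
further such points, and let $Z=\min\{X,1-X,Y,1-Y\}$. Then
\begin{equation}\label{eq:order}
nm\,\E Z\ \ge\ j\Pr(X+Y<1)+j'\Pr(X+Y>1)+\tfrac n2\Pr(X>Y).
\end{equation}
\end{lem}

\begin{proof}
Replacing $(j,X,j',Y)$ by $(j',1-Y,j,1-X)$ if needed, assume $j\le j'$. Put
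$B=\binom Mj$. Then $n/B\le2$, and $n/B\le1$ if $j\ge2$.

Let $0\le t\le\frac12$. If $Y$ has rank $r\le(j'+1)/2$, counted from the nearer
end, then
$$\Pr(t<Y<1-t)=\sum_{i=0}^{r-1}\binom{j'}{i}
\big(t^i(1-t)^{j'-i}-(1-t)^it^{j'-i}\big),$$
and every term is nonnegative. The same holds for $X$. We have
$\E Z=\int_0^{1/2}\Pr(t<X<1-t)\Pr(t<Y<1-t)\,dt$. A product of two of the terms
above is invariant under $t\mapsto1-t$, so it can be integrated using beta
integrals. Keeping the terms with $i=0$, and also the term $i=1$ for $Y$ when
it is present, gives
$$m\,\E Z\ge1-\frac1B\quad\text{always},\qquad
m\,\E Z\ge1+\frac{j'}M-\frac{j+2}B\quad\text{if }r\ge2.$$
We consider three cases.

\emph{Case $r\ge2$.} The right side of~\eqref{eq:order} is at most $j'+n/2$.
Since $nj'/M=j'+2j'/M$, it suffices that $n/2+2j'/M\ge(j+2)n/B$. For $j\ge2$
this holds because $M/2+2$ lies between the two sides. For $j=1$ it reads
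$M/2\ge8/M$.

\emph{Case where $Y$ is the largest of its sample.} Then $\Pr(X>Y)\le j/M$, so
the right side is at most $j'+nj/(2M)\le M$. The left side is at least
$n-n/B\ge M$.

\emph{Case where $Y$ is the smallest of its sample.} Then $\Pr(X>1-Y)\le j/M$,
so the right side is at most $2jj'/M+n/2$. It suffices that
$2jj'/M+n/B\le n/2$. This sum is at most $M/2+1$ if $j\ge2$, and it equals $3$
if $j=1$.
\end{proof}

Let $A(M,k)$ be the Eulerian number counting permutations in $\S_M$ with $k-1$
descents.

\begin{lem}\label{lem:one}
If $n\ge6$ and $\tau\in\{+,-\}^k$ is mixed, then
$F_n(\tau)\ge nf_m(-^k)+\frac n2A(M,k)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mono}, we may take $\tau=-^\alpha+^\beta$ with
$\alpha,\beta\ge1$. In the sums below, $j,j'\ge1$ satisfy $j+j'=M$, the
permutation $\lambda\in\S_j$ has $\alpha-1$ descents, and $\lambda'\in\S_{j'}$
has $\beta-1$ descents. In each term, $X,Y,Z$ are as in Lemma~\ref{lem:order},
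with $X$ of rank $\lambda_j$ and $Y$ of rank $\lambda'_1$. We claim that
\begin{align}
A(M,k)&=\sum\tbinom Mj\Pr(X>Y),\label{eq:A}\\
\piv_m(\tau)&\le\sum\tbinom Mj\big(j\Pr(X+Y<1)+j'\Pr(X+Y>1)\big),\label{eq:P}\\
f_m(\tau)-f_m(-^k)&=\sum\tbinom Mj\,m\,\E Z.\label{eq:s}
\end{align}
The lemma follows from these by applying~\eqref{eq:order} to each term.

Equation~\eqref{eq:A} is obtained by cutting a permutation at its $\alpha$th
descent.

For~\eqref{eq:P}, let $(u,x)$ be pivotal, so that $D(u)$ avoids $\tau$. If the
letter that creates $\tau$ is $-$, let $j\ge x$ be the $\beta$th ascent of $u$
from the right. If it is $+$, let $j<x$ be the $\alpha$th descent of $u$. In
both cases the first $j$ entries of $u$ have exactly $\alpha-1$ descents, and
the last $j'$ entries have exactly $\beta-1$ ascents. So the pattern of the
latter is the complement of some $\lambda'$, and their first entry is
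represented by $1-Y$. There are at most $j$ choices of $x$ if $u_j<u_{j+1}$,
and at most $j'$ otherwise.

For~\eqref{eq:s}, let $U_1,\dots,U_m$ be independent and uniform on $[0,1]$,
and let $\tau''$ be $+^\beta$ or $-^\beta$. Let $\mathcal E_{x,y}$ be the event
that $U_1\dots U_x$ has at least $\alpha$ descents and
$D(U_y\dots U_m)\succeq\tau''$. The indices $x$ for which $\mathcal E_{x,x}$
occurs form an interval, so
$$[D(U_1\dots U_m)\succeq-^\alpha\tau'']
=\sum_{x=1}^{m}[\mathcal E_{x,x}]-\sum_{x=1}^{m-1}[\mathcal E_{x,x+1}].$$
By independence and symmetry, $\Pr(\mathcal E_{x,x+1})$ is the same for both
choices of $\tau''$. The event $\mathcal E_{x,x}$ requires $1<x<m$. For such
$x$, put $j=x-1$ and $j'=m-x$. When $\tau''=+^\beta$, replace each $U_i$ with
$i>x$ by $1-U_i$. Now let $L$ and $R$ count the descents in the first $j$ and
the last $j'$ variables, and let $X=U_{x-1}$ and $Y=U_{x+1}$. The indicator of
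$\mathcal E_{x,x}$ becomes
$$\big([L\ge\alpha]+[L=\alpha-1][U_x<X]\big)\big([R\ge\beta]+[R=\beta-1]\,\chi\big),$$
where $\chi=[U_x<1-Y]$ for $\tau''=+^\beta$, and $\chi=[U_x>Y]$ for
$\tau''=-^\beta$. Subtract, and integrate over $U_x$. What remains is
$[L=\alpha-1][R=\beta-1]$ times
$$\min\{X,1-Y\}-\max\{X-Y,0\}=Z.$$
Conditioning on the patterns $\lambda,\lambda'$ and multiplying by $m!$
gives~\eqref{eq:s}, because $m!/(j!\,j'!)=m\binom Mj$.
\end{proof}

\section{The Positive and Negative Shifts}\label{sec:posneg}

To finish the proof of Theorem~\ref{thm:main}, we estimate the formulas of
Theorem~\ref{thm:known}. Let
$$A_\ell(t)=\sum_kA(\ell,k)t^k=(1-t)^{\ell+1}\sum_{j\ge1}j^\ell t^j
\qquad(\ell\ge1),$$
and let $\tilde A_\ell(t)$ be the sum of its terms with $2\le k\le\ell-1$.
Inequalities between polynomials are coefficientwise. For any sequence $h$,
differentiation shows that if $(1-t)^{\ell}\sum_{j\ge1}h(j)t^j$ has
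coefficients $P_k$, then
\begin{equation}\label{eq:rec}
[t^k]\,(1-t)^{\ell+1}\sum_{j\ge1}jh(j)t^j=kP_k+(\ell+1-k)P_{k-1}.
\end{equation}
In particular, the Eulerian numbers satisfy this recurrence. Thus $A(\ell,k)$
is the total weight of the lattice paths from $(1,1)$ to $(k,\ell+1-k)$, where
an east step from $(x,y)$ has weight $y$ and a north step has weight $x$. Call
$(x,y)$ \emph{interior} if $x,y\ge2$.

\begin{lem}\label{lem:paths}
Let $1\le r<M$.
\begin{enumerate}[(a)]
\item If $2\le k\le M-1\le2^r$, then
$[t^k]\,(1+t)^rA_{M-r}(t)\le A(M,k)/(M-1)$.
\item If $r\ge2$, then
$\big((1+t)^r-1-t^r\big)\tilde A_{M-r}(t)\le A_M(t)/\big((r+1)2^{r-1}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each left side counts certain paths with the weights of the last $r$ steps
replaced by $1$. So it is enough to bound the product of those weights from
below.

In (a) the path ends at an interior point. If it is already interior before the
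last $r$ steps, the product is at least $2^r$. Otherwise one of these steps
enters the interior with some weight $i\ge2$, and $M-1-i$ steps follow it. The
product is then at least $i\,2^{M-1-i}\ge M-1$.

In (b) the last $r$ steps start at an interior point and use both directions.
By symmetry, suppose that they end with exactly $e\ge1$ north steps, and that
they include $h\ge1$ east steps and $v=r-e-h$ other north steps. The product is
at least
$$(2+h)^e(2+v)2^{r-e-1}\ge2^{r-1}(2+eh+v)\ge2^{r-1}(r+1).\qedhere$$
\end{proof}

Define $L_n(k)$ by $n!-\card{\Al_n(\Sigma_k)}=nf_m(-^k)+L_n(k)$.

\begin{lem}\label{lem:pos}
We have $L_n(k)<\frac n2A(M,k)$ if $n\ge6$ and $3\le k\le M$, and also if
$n\ge9$ and $k=2$.
\end{lem}

\begin{proof}
Since $m!-f_m(-^k)=[t^k]A_m(t)/(1-t)$, Theorem~\ref{thm:known} gives
$$L_n(k)=[t^k]\,(1-t)^m\sum_{j\ge1}h_n(j)t^j,\qquad
h_n(j)=2j^{m-1}+\sum_{i=2}^mj^{m-i}\big(j^i-\psi_j(i)\big).$$
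The values for $n\le9$ are in Table~\ref{tab}, and they satisfy the claim. Let
$n\ge10$, and proceed by induction. For $k=M$ we have $L_n(M)=6-n<0$.

For $k=2$, we use $2^i-\psi_2(i)\le\sum_{p\mid i}2^{i/p}$, where $p$ runs over
primes. It gives
$$\frac{h_n(2)}{2^m}\le1+\sum_p\frac1{2^{p-1}-1}
\le2+\sum_{s\ge1}\frac1{4^s-1}<\frac52 .$$
As $h_n(1)=n$, we get $L_n(2)=h_n(2)-mn<5(2^{m-1}-m)=5A(M,2)$.

Finally, let $3\le k\le M-1$. We have $h_n(j)=jh_{n-1}(j)+j^m-\psi_j(m)$, so
\eqref{eq:rec} gives
$$L_n(k)=kL_{n-1}(k)+(m-k)L_{n-1}(k-1)
-\sum_{d\mid m,\ d>1}\mu(d)\,[t^k]\,(1-t)^{M-m/d}A_{m/d}(t).$$
By induction, the first two terms add up to less than $\frac{n-1}2A(M,k)$.
Since $m\ge9$, we have $2^{M-m/d}\ge2^{m/2-1}\ge M-1$, and $m$ has at most
$(M-1)/2$ divisors greater than~$1$. By Lemma~\ref{lem:paths}(a), the last sum
is at most $\frac12A(M,k)$ in absolute value.
\end{proof}

\begin{table}[ht]
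\small\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$n\setminus k$&2&3&4&5&6&7\\\hline
6&36; 11&30; 11&0; 1&&&\\\hline
7&100; 26&186; 66&68; 26&$-1$; 1&&\\\hline
8&230; 57&968; 302&820; 302&136; 57&$-2$; 1&\\\hline
9&516; 120&4035; 1191&7152; 2416&3159; 1191&252; 120&$-3$; 1\\\hline
\end{tabular}\smallskip
\caption{The pairs $L_n(k)$; $A(n-2,k)$. They can also be read off from
\cite[Table~1]{EM}.}\label{tab}
\end{table}

\begin{lem}\label{lem:neg}
If $2\le k\le M$, then $\card{\Al_n(\Sigma_k)}<\card{\Al_n(\Sigma_{-k})}$.
\end{lem}

\begin{proof}
Let $Y_c(t)=(1-t)^{m-c+1}\sum_{j\ge1}j^{m-2c}\psi_j(c)t^j$. We have
$\sum_{s\ge1}\binom{c+s-2}{s}t^s=(1-t)^{1-c}-1$, so Theorem~\ref{thm:known}
shows that $\frac12\big(\card{\Al_n(\Sigma_{-k})}-\card{\Al_n(\Sigma_k)}\big)$
equals
\begin{equation}\label{eq:diff}
A(M,k)-A(M-1,k)-\sum_{\substack{3\le c\le m/2\\c\text{ odd}}}
[t^k]\,\big(1-(1-t)^{c-1}\big)Y_c(t).
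\end{equation}
By~\cite{GR}, $(1-t)^{c+1}\sum_j\psi_j(c)t^j=c\sum_\gamma t^{\des\gamma+1}$,
summed over the $c$-cycles $\gamma\in\S_c$. For $c\ge3$ no $c$-cycle is
monotone, so this polynomial lies between $0$ and $c\tilde A_c(t)$.
Applying~\eqref{eq:rec} $m-2c$ times gives $0\le Y_c\le c\tilde A_{m-c}$.

For odd $c$ we have $1-(1-t)^{c-1}\le(1+t)^{c-1}-1-t^{c-1}$. By
Lemma~\ref{lem:paths}(b), the term of~\eqref{eq:diff} indexed by $c$ is at most
$2^{2-c}A(M,k)$. These terms add up to less than $\frac23A(M,k)$. Also
$A(M-1,k)\le A(M,k)/k$, so~\eqref{eq:diff} is positive for $k\ge3$. It is
positive for $k=2$ as well, because then the sum over $c$ vanishes, each $Y_c$
being divisible by $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le k+1$, both constant signatures realize all of $\S_n$. Let $n\ge k+2$.
The second inequality is Lemma~\ref{lem:neg}. In the range covered by
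Lemma~\ref{lem:pos}, Corollary~\ref{cor:forbidden} and Lemma~\ref{lem:one} give
$$n!-\card{\Al_n(\Sigma_\sigma)}\ge nf_m(-^k)+\tfrac n2A(M,k)
>n!-\card{\Al_n(\Sigma_k)}.$$

Two cases remain. If $n=5$ and $k=3$, then
$5\Phi_4-\iota\Phi_3=2\bc^3+8\bc\bd+8\bd\bc+2\bh$. By~\eqref{eq:Fcd},
$F_5(\bar\sigma)\ge10$, whereas $\Sigma_3$ forbids six patterns. If $k=2$ and
$4\le n\le8$, then $\Sigma_2$ has $18,48,126,306,738$ patterns. The tent map
has $12,31,75,178,414$, by \cite[Sec.~7]{EM} or by Theorem~\ref{thm:tent}
below. Complementation gives the same numbers for $\Sigma_{-+}$.
\end{proof}

\section{Enumeration for the Tent Map}\label{sec:tent}

The numbers $\card{\Al_n(\Sigma_{+-})}$ form sequence A193284 of~\cite{OEIS}.
The best earlier bounds are those of \cite[Thm.~7.1]{EM}, where the lower bound
$\frac12I_n({+-})$ goes back to~\cite{Archer}. We find the exact excess over
this lower bound.

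Let $\mathcal K$ be the set of primitive binary words $\kappa$ with an odd
number of ones such that $\kappa^\infty$ is the largest of its shifts. These
words encode the unimodal cyclic permutations~\cite{AE}. For
$\kappa\in\mathcal K$ of length $c$, let $K_i=\Sigma_{+-}^i(\kappa^\infty)$,
let $\rho_i\in\{1,\dots,c\}$ be the rank of $K_i$ among $K_0,\dots,K_{c-1}$,
and let $\vartheta_i=(-1)^{\kappa_1+\dots+\kappa_i}$. Define
$$\Delta_\kappa(t)=\sum_{i=0}^{c-1}\vartheta_it^i,\qquad
\Gamma_\kappa(t)=\sum_{i=0}^{c-1}(2\rho_i-1)\vartheta_it^i.$$
The first is a kneading polynomial in the sense of Milnor and
Thurston~\cite{MT}, and our count of preimages below follows their method.

\begin{thm}\label{thm:tent}
For $n\ge3$,
$$\card{\Al_n(\Sigma_{+-})}=\frac{a(n,2)+2^{n-2}}2+[t^n]\sum_{\kappa\in\mathcal K}
t^{2|\kappa|+1}\left(|\kappa|+\frac{t\,\Gamma_\kappa(t)}{(1-t)\Delta_\kappa(t)}\right).$$
\end{thm}

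\begin{example}
For $n=9$ the first term is $922$. The words $1$, $10$, $100$, $1000$, $1011$
contribute $1,9,9,4,4$, for a total of $949$. For $3\le n\le13$ the second term
takes the values $1,1,3,4,9,13,27,41,80,128,238$, in agreement with the
brute-force counts in~\cite{EM}.
\end{example}

We first describe all invalid segmentations, for an arbitrary signature.
Suppose that $\zeta=uqq$ has length $m$, where $q$ is primitive, $|q|=c$ and
$\|q\|$ is odd. Let $\epsilon=\pm1$. For $1\le i\le n$, put
$$W_i=\Sigma_\sigma^{i-1}(uq^\infty),\qquad
H_i=\epsilon(-1)^{\|z_{[i,m]}\|}(n-i).$$
Let $\pi$ be the relative order of the pairs $(W_i,H_i)$, compared
lexicographically. If $K$ is a shift of $q^\infty$, the indices with $W_i=K$
form a progression of difference $c$ that ends in $(n-c,n]$. Along it, $H_i$
alternates in sign (apart from $H_n=0$) and decreases in absolute value.

\begin{lem}\label{lem:invalid}
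The map $(u,q,\epsilon)\mapsto(\pi,\zeta)$ is a bijection onto the set of
invalid segmentations of permutations in $\S_n$.
\end{lem}

\begin{proof}
For $i<n$ we have $W_i=z_iW_{i+1}$ and $H_i=\sigma_{z_i}g(H_{i+1})$, where $g$
is the increasing function with $g(0)=\epsilon$ and $g(x)=x+\sgn x$ for other
integers $x$. Hence~\eqref{eq:compat} holds. The progression for $K=q^\infty$
shows that
\begin{equation}\label{eq:eps}
\pi_{n-c}=\pi_n-\epsilon,\qquad\pi_{n-2c}=\pi_n+\epsilon.
\end{equation}
So no boundary condition applies, $(\pi,\zeta)$ is invalid, and it determines
$(u,q,\epsilon)$.

For surjectivity, by Theorem~\ref{thm:EM}(b) it suffices to show that only one
permutation satisfies~\eqref{eq:compat} and~\eqref{eq:eps}. Suppose that two
such permutations order the positions $i<j$ differently. If $j<n$, then
$z_i=z_j$, and they also disagree on $\{i+1,j+1\}$. If $j=n$, then
$i\notin\{n-c,n-2c\}$, and they also disagree on $\{i,n-c\}$. Since
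$W_n=W_{n-c}$, iterating these rules shows that $W_i=W_j$ for every pair on
which they disagree. So they disagree on some $\{n-rc,n\}$ with $r\ge3$. The
rules lead from this pair to $\{n-rc,n-c\}$, and then to $\{n-(r-1)c,n\}$.
Taking $r$ minimal gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tent}]
A permutation ending in $21$ has no segmentation, because $\tilde\pi$ begins
with $1$ and so is not decreasing. No boundary condition applies to other
permutations. Hence each allowed $\pi$ has exactly two segmentations, which
differ only in the block containing the largest entry of $\tilde\pi$. It
follows that
$$2\card{\Al_n(\Sigma_{+-})}=I_n({+-})+R_n,$$
where $R_n$ counts the invalid segmentations whose partner is valid. If the
largest entry of $\tilde\pi$ is $\pi_i$, the two segmentations differ only in
$z_{i-1}$. So $R_n$ counts the triples $(u,q,\epsilon)$ for which the largest
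of $\pi_2,\dots,\pi_n$ has index greater than $n-2c$.

Fix $\kappa\in\mathcal K$ of length $c$, let $K=K_0=K_c$, and let $q$ range
over the rotations of $\kappa$. If $n=2c+1$, all $2c$ triples are counted.
Otherwise write $u=z_1v$ with $|v|=j=n-2c-2$. The letter $z_1$ is arbitrary,
and we need $W_2,\dots,W_{n-2c}\le K$. Let $\eta$ be the number of these $j+1$
words that equal $K$. Among the indices $i\ge2$ with $W_i=K$, the largest $H_i$
occurs at the first index for one value of $\epsilon$, and at the second index
for the other. So two, one or no values of $\epsilon$ are counted, according as
$\eta=0$, $\eta=1$ or $\eta\ge2$.

For $V\le K$, let $N_j(V)$ count the binary words $v$ of length $j$ with
$v_{[i,j]}V<K$ for $1\le i\le j$, and let $N(V)=\sum_jN_j(V)t^j$. The case
$\eta=0$ is counted by $\sum_{l=1}^{c-1}N_j(K_l)$. In the case $\eta=1$ we have
$vq^\infty=v'K$ with $j-c<|v'|\le j$, where $v'$ is counted by $N_{|v'|}(K)$.
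Thus $\kappa$ contributes $ct^{2c+1}+t^{2c+2}Q$ to $\frac12\sum_nR_nt^n$, where
$$Q=2\sum_{l=1}^{c-1}N(K_l)+(1+t+\dots+t^{c-1})N(K).$$

It remains to compute $N$. Since $K=1K_1$, we always have $0V<K$, and $1V<K$
exactly when $V>K_1$. So $N$ is the unique solution of $N=1+t\mathcal LN$,
where
$$\mathcal L\phi(V)=\phi(0V)+[V>K_1]\,\phi(1V).$$
For $1\le i\le c$, let $\phi_i(V)=[V\ge K_i]$ if $\vartheta_i=1$, and
$\phi_i(V)=-[V>K_i]$ if $\vartheta_i=-1$. As $\vartheta_1=\vartheta_c=-1$, we
have $\mathcal L1=1-\phi_1$ and $\phi_c=0$. We claim that
$$\mathcal L\phi_i=\phi_{i+1}-\vartheta_i\phi_1\qquad(1\le i<c).$$
If $K_i=0K_{i+1}$, this holds because $\phi_i(0V)=\phi_{i+1}(V)$ and
$\phi_i(1V)=\vartheta_i$. If $K_i=1K_{i+1}$, then $\phi_i(0V)=0$ and
$\phi_i(1V)=\vartheta_i+\phi_{i+1}(V)$. Moreover $K_i<K$ gives $K_{i+1}>K_1$,
so $\phi_{i+1}(V)=0$ unless $V>K_1$. This proves the claim.

Substituting now verifies that
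$$N=G\Big(\Delta_\kappa-\sum_{i=1}^{c-1}t^i\phi_i\Big),\qquad
G=\frac1{(1-t)\Delta_\kappa}.$$
For $1\le i<c$ we have $\phi_i(K)=\vartheta_i$ and
$2\sum_{l=1}^{c-1}\phi_i(K_l)=\vartheta_i(2c-2\rho_i-1)+1$. Therefore $N(K)=G$,
and, using $\rho_0=c$,
$$Q=G\Big(2(c-1)\Delta_\kappa+1-\sum_{i=1}^{c-1}\vartheta_i(2c-2\rho_i-1)t^i\Big)
=G\,\Gamma_\kappa.\qedhere$$
\end{proof}

\section{Asymptotic Enumeration}\label{sec:asym}

The general bounds in \cite[Sec.~8]{EM} place $\card{\Al_n(\Sigma_\sigma)}$
between $I_n(\sigma)/\binom{n+k-2}{k-1}$ and $I_n(\sigma)$. We now find the
correct factor. Let $\ch(\sigma)$ be the number of indices $b$ with
$\sigma_{b-1}\ne\sigma_b$.

\begin{thm}\label{thm:asym}
For fixed $\sigma\in\{+,-\}^k$, as $n\to\infty$,
$$\card{\Al_n(\Sigma_\sigma)}=\frac{I_n(\sigma)}{2^{\ch(\sigma)}}+o(k^n)
=\frac{k^{n-1}}{2^{\ch(\sigma)}}
\Big(n+\sum_{d\ge2}\frac{\mu(d)}{k^{d-1}-1}-\delta_\sigma+o(1)\Big).$$
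\end{thm}

\begin{proof}
The second equality follows from Theorem~\ref{thm:EM}(c) by expanding $\psi_k$.
For the first, let $\nu(\pi)$ be the number of valid segmentations of $\pi$.
Then $\card{\Al_n(\Sigma_\sigma)}$ is the sum of $1/\nu(\pi)$ over the valid
pairs $(\pi,\zeta)$. It suffices to show that $\nu(\pi)=2^{\ch(\sigma)}$ for
all but $o(k^n)$ of these pairs.

Call $\zeta$ \emph{rich} if it contains every word of length $3$ as a factor.
The other words form an exponentially small proportion, and by~\eqref{eq:tail}
each occurs in at most $n$ valid pairs. So let $(\pi,\zeta)$ be valid with
$\zeta$ rich.

Every block has at least four entries. Each block contains an entry $\pi_i$
with $z_i=0$ and another with $z_i=k-1$, so its maximum exceeds the minimum of
every block. Hence adjacent increasing blocks meet at a descent, and adjacent
decreasing blocks meet at an ascent. Two adjacent blocks of opposite signs
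together have a single peak or valley. The greedy decompositions from the left
and from the right give the extreme positions of each cut. By induction along
the blocks, they agree with the given cut between equal signs, and otherwise
they cut just after and just before the peak or valley. So $\tilde\pi$ has
exactly $2^{\ch(\sigma)}$ decompositions, obtained by assigning each of these
peaks and valleys to either side. Since $(\pi,\zeta)$ is a segmentation with no
empty block, no boundary condition applies to $\pi$, and all of the
decompositions are segmentations.

Thus if $\nu(\pi)\ne2^{\ch(\sigma)}$, then $\pi$ also has an invalid
segmentation $(\pi,\zeta')$, given by a triple $(u,q,\epsilon)$ as in
Lemma~\ref{lem:invalid}. The words $\zeta$ and $\zeta'$ differ in some position
$i\ge n-2c$. Then $\pi_{i+1}$ is at an end of its block, so $\pi_i$ is the
largest or the smallest of the $\pi_j$ with $z'_j=z'_i$. Each such triple
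accounts for at most $2^{\ch(\sigma)}$ valid pairs, so it remains to show that
there are $o(k^n)$ such triples.

We have $W_i=d^\infty$ for a rotation $d$ of $q$. Let $b_d$ be a letter other
than the first letter of $d$. Since $\|d\|$ is odd, the words beginning with
$db_d$ and those beginning with $ddb_d$ lie on opposite sides of $d^\infty$.
They also share its first letter. Therefore $u$ cannot contain both $db_d$ and
$ddb_d$ as factors. For fixed $q$, the proportion of words $u$ that miss one of
these finitely many factors tends to $0$. There are at most $2k^{m-c}$ triples
with $|q|=c$, and $\sum_ck^{-c}$ converges. The result follows by dominated
convergence.
\end{proof}

Theorem~\ref{thm:asym} shows that, for fixed $k$ and large $n$, the fewest
patterns are realized by an alternating signature. We have not proved this for
every $n$. We also have no exact formula for mixed signatures with $k\ge3$.

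\end{document}
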